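\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\dt}{\partial_{\bar t}}

\title{Serre--Taubes duality by counting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Smith showed that the standard surface count of a Lefschetz pencil on a symplectic four-manifold with $b_+>1+b_1$ is preserved, up to sign, by $\alpha\mapsto\kappa-\alpha$. We give a shorter proof. A holomorphic section lying over a section in the dual class is a hyperplane in a normal obstruction space, and that hyperplane is its own obstruction space. The same calculation gives a wall-crossing formula when $b_+=1$ and $b_1=0$. This replaces the second half of Smith's theorem, which we show is false as stated.
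\end{abstract}

\section{Introduction}

Counts of pseudoholomorphic curves in a symplectic four-manifold $X$ obey constraints which are hard to see from the curves themselves. The best known is due to Taubes \cite{T}: if $b_+>1$ and $\kappa$ is the canonical class, the Gromov invariants of $\alpha$ and $\kappa-\alpha$ agree up to sign. His proof passes through the Seiberg--Witten equations.

Donaldson and Smith \cite{DS} found a way to stay within symplectic geometry. A curve in $X$ cuts each fibre of a Lefschetz pencil $f$ in a divisor, and so gives a section of a fibration of symmetric products. The \emph{standard surface count} $\II(\alpha)=\II_{(X,f)}(\alpha)$ counts pseudoholomorphic sections which sweep out $\alpha\in H_2(X;\zz)$ and pass through $(\alpha^2-\kappa\cdot\alpha)/2$ points. The main theorem of Smith's sequel \cite[Theorem 1.1]{S} makes two assertions about pencils of high degree:
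\begin{itemize}
\item $\II(\alpha)=\pm\II(\kappa-\alpha)$ when $b_+>1+b_1$;
\item $\II(\alpha)=\pm1$ when $b_+=1$, $b_1=0$, $\alpha\cdot[\omega]>0$ and $\alpha^2>\kappa\cdot\alpha$.
\end{itemize}
We prove the first in full, with its sign. The second is false, as an example in Section 2 shows, and we prove the formula which should replace it.

Put $\chi=(1-b_1+b_+)/2$ and let $W$ be the class of the curves of the pencil. As in \cite{S}, these curves are assumed irreducible. We say that $f$ has \emph{high degree} if
\begin{equation}\label{high}
W^2>4|\kappa\cdot W|+4|\kappa^2|+2\chi .
\end{equation}
This does not involve $\alpha$. It holds for Donaldson's pencils, where $W$ is $k$ times a fixed integral symplectic class, once $k$ is large.

\begin{Thm}\label{main}
Let $f$ be a Lefschetz pencil of high degree on a closed symplectic four-manifold $X$, and let $\alpha\in H_2(X;\zz)$.
\begin{itemize}
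\item[(i)] If $b_+>1+b_1$ then $\II(\alpha)=(-1)^\chi\,\II(\kappa-\alpha)$.
\item[(ii)] If $b_+=1$, $b_1=0$ and $\alpha^2\ge\kappa\cdot\alpha$ then $\II(\alpha)+\II(\kappa-\alpha)=\pm1$. In particular $\II(\alpha)=\pm1$ if $\alpha^2>\kappa\cdot\alpha$ and $\alpha\cdot W\ge\kappa\cdot W$.
\end{itemize}
\end{Thm}

\noindent Part (ii) contains Smith's second assertion whenever $\kappa\cdot[\omega]\le0$, and it covers the classes to which he applies that assertion.

The framework comes from \cite{DS,S}. One adds the exceptional sections to $\alpha$, makes the Abel--Jacobi map pseudoholomorphic, and computes an obstruction bundle. A local model for the Abel--Jacobi map like ours is in \cite[\S3]{DS} for degree $2g-2$, and in Usher's account of Smith's constructions \cite[\S4]{U2}. A wall-crossing formula is anticipated in \cite[\S6.4]{S}. Its gauge-theoretic and algebraic counterparts are in \cite{LL} and \cite{DKO}.

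There are three simplifications. The main one is Proposition \ref{hyper}, which reads off the moduli space, the obstruction bundle and the point constraints from a single normal bundle. It takes the place of Smith's analysis of the fibrewise cohomology bundles and the exact sequences built on them. Both parts of the theorem then come from one identity, $h\cdot e(H)=e(\Ob)$, for the Euler class of a tautological hyperplane. Secondly, Riemann's count of branch points replaces the Brill--Noether theorem of Eisenbud and Harris. Thirdly, we never compactify the Picard fibration, and so need not study spheres in its singular fibres.

The other known route to the duality combines Taubes' work with Usher's theorem $\II=Gr$ \cite{U1}. We use neither of these, and we quote no result of \cite{S}.

\medskip
\noindent\textbf{Outline of the paper:}
\begin{enumerate}
\item Section 2 gives the counterexample.
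\item Section 3 sets up the fibrations and their almost complex structures.
\item Section 4 recalls the invariant and proves a blow-up formula.
\item Section 5 proves Theorem \ref{main}.
\item Section 6 notes what this means for the known applications.
\end{enumerate}

\section{Digression on a rational surface}

Let $X\subset\pp^2\times\pp^1$ be the graph of a general pencil of plane quintics. It is the plane blown up at $25$ points, so $b_+=1$ and $b_1=0$. The two hyperplane classes $\lambda,\mu$ satisfy
\[
\lambda^2=1,\qquad\lambda\cdot\mu=5,\qquad\mu^2=0,\qquad\kappa=2\lambda-\mu .
\]
Take a K\"ahler form in the class $\lambda+\mu$, and put $\alpha=\lambda-\mu$. Then $\alpha\cdot[\omega]=1$ and $\alpha^2-\kappa\cdot\alpha=4$, so the hypotheses of Smith's second assertion hold.

\begin{Prop}
For every holomorphic Lefschetz pencil in $|k(\lambda+\mu)|$, with $k$ large, $\II(\alpha)=0$.
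\end{Prop}

\begin{proof}
The fibres are irreducible, because the vanishing cycles are all conjugate and span the first homology of a fibre. Compute $\II(\alpha)$ with the integrable complex structure. A holomorphic section, with or without bubbles, would sweep out an effective divisor of class $\alpha$ on the blow-up of $X$ at the base points. But $\lambda$ is nef and $\alpha\cdot\lambda=-4$.
\end{proof}

\noindent The argument in \cite[\S6.4]{S} treats the Abel--Jacobi map as a projective bundle. This is automatic when $\alpha\cdot W>\kappa\cdot W$. In general the fibres jump, and the jumping locus contributes the term $\II(\kappa-\alpha)$ in Theorem \ref{main}(ii).

\section{Pencils and symmetric products}

\subsection{Hilbert and Picard fibrations}

Blowing up the $N=W^2$ base points gives a fibration $f:X'\to\sss^2$ with fibres $C_t$ of genus $g$ and exceptional sections $E_1,\dots,E_N$. We identify $H_2(X')$ with $H^2(X')$ and regard $H_2(X)$ as a subgroup. With $E=\sum E_i$, the fibre class is $F=W-E$ and the canonical class is $\kappa'=\kappa+E$. The relative dualising bundle $K_f$ has class $\kappa'+2F$. Adjunction gives $2g-2=N+\kappa\cdot W$. We assume $\chi\ge1$ and \eqref{high} from now on, so that $3\le g<N$.

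Choose complex structures on the fibres so that $f$ is holomorphic over small \emph{critical discs} about its critical values. We shrink these discs when convenient, and isotope the $E_i$ to be holomorphic over them. Locally on $\sss^2$ the family is the smooth pull-back of a holomorphic family of curves. All the spaces and maps below are pulled back in the same way.

Let $X_r\to\sss^2$ be the relative Hilbert scheme of $r$ points. Its fibre over a regular value is $\mathrm{Sym}^rC_t$. Thus $X_0=\sss^2$, and $X_r$ is empty for $r<0$. The total space is smooth, and the critical points of the projection are exactly the subschemes which are not Cartier divisors \cite[Theorems 1--3 and their proofs]{R}. So smooth sections lie in the open set $X_r^\circ$ of Cartier divisors. Let $P_r\to\sss^2$ be the fibration of line bundles of degree $r$, and let $u:X_r^\circ\to P_r$ be the Abel--Jacobi map.

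The universal subscheme $\Delta$ gives a homomorphism $H_2(X_r)\to H_2(X')$, sending a family of subschemes to the cycle it sweeps out. The \emph{class} of a section of $X_r$ means its image $A$; note that $A\cdot F=r$. A section of $P_r$ is represented by a line bundle on $X'$, the pull-back of a Poincar\'e bundle. Its \emph{class} is the first Chern class of this bundle, taken modulo $F$. The map $u$ preserves classes modulo $F$.

\subsection{Almost complex structures}

On each of these fibrations we use the set $\JJ$ of almost complex structures which are standard on the fibres and over the critical discs, and which make the projection holomorphic. Our charts $(t,\zeta)$ will be smooth, with $\zeta$ holomorphic on each fibre. In a chart, $J\in\JJ$ is determined by the equation $\dt\zeta=\nu(t,\zeta)$ for its holomorphic sections, and $\nu$ is arbitrary away from the critical discs. So $\JJ$ is an affine space, and its elements can be patched by partitions of unity.

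\begin{Defn}
Let $T$ be a closed submanifold, holomorphic over the critical discs and given elsewhere by $y=0$ in charts $(t,\zeta,y)$. We call $J$ \emph{linear along} $T$ if its equation has the form
\begin{equation}\label{linear}
\dt\zeta=\nu(t,\zeta,y),\qquad\dt y=B(t,\zeta,y)\,y
\end{equation}
for a smooth complex matrix $B$.
\end{Defn}

\noindent This condition is affine and independent of the chart. It has three immediate consequences.
\begin{itemize}
\item Any $J$ on $T$ extends to a structure linear along $T$: take $B=0$ locally and patch. Likewise, given hypersurfaces $\{y_i=0\}$ with normal crossings, any $J$ on their intersection extends to a structure linear along each.
\item Along a holomorphic section, $y$ solves a complex-linear Cauchy--Riemann equation. So the section either lies in $T$ or meets it in isolated points, positively if $T$ is a hypersurface.
\item Along a holomorphic section of $T$, the linearised equation induces the operator $\dt-B$ on the normal bundle of $T$, making it a holomorphic bundle on $\sss^2$.
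\end{itemize}

\section{Counting sections}

\subsection{Indices and bubbles}

Indices will be complex indices, so the index of a bundle on $\sss^2$ is its rank plus its degree. The formulae in the next lemma are known; compare \cite{DS,S,P}.

\begin{Lem}\label{index}
A section of $X_r$ of class $A$ has index $m(A)=(A^2-\kappa'\cdot A)/2$. In particular $m(A+jF)=m(A)+j(r-g+1)$. A section of $P_r$ has index $1-\chi$.
\end{Lem}

\begin{proof}
Let $L$ be $\OO(\Delta)$ or a power of $K_f$. Apply Grothendieck--Riemann--Roch to $L$ and $L(-\Delta)$ on the universal curve, and pull back. The bundle $D\mapsto H^0(L|_D)$ is found to have degree
\begin{equation}\label{GRR}
L\cdot A-\tfrac12A\cdot(A+K_f)
\end{equation}
along the section. For $L=\OO(\Delta)$ this is the vertical tangent bundle, which therefore has rank $r$ and degree $m(A)-r$.

The vertical tangent bundle of $P_r$ is pulled back from $\VV=R^1f_*\OO$, the dual of the Hodge bundle. Mumford's relation \cite{M} says that $-12\deg\VV=K_f^2+\delta$, where $\delta$ is the number of nodes. Here $K_f^2=\kappa'^2+8(g-1)$, $\delta=e(X')+4(g-1)$ and $\kappa'^2+e(X')=12\chi$. Hence $g+\deg\VV=1-\chi$.
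\end{proof}

For $L=K_f^q$ with $q$ large, the determinant of the bundle in \eqref{GRR} is ample on the fibres of $X_r$, since it defines Grothendieck's embedding in a Grassmannian. Add a large multiple of the area class of the base. Thurston's construction, as in \cite{DS}, gives a symplectic form in the resulting class which tames any given $J\in\JJ$. By \eqref{GRR} the area of a section depends only on its class $A$, and it decreases when $A$ is replaced by $A-F$.

\begin{Lem}\label{bubbles}
A stable holomorphic section of class $A$ consists of a smooth section of class $A-jF$, for some $j\ge0$, together with bubbles in fibres. At most $j$ smooth fibres contain bubbles. If $j=0$ there are no bubbles.
\end{Lem}

\begin{proof}
The $C_t$ are irreducible, so a bubble sweeps out a non-negative multiple of $F$. The multiple is positive if $C_t$ is smooth. If $j=0$, the section component already has all the area.
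\end{proof}

\subsection{The invariants}

Suppose $m=m(A)\ge0$, and choose $z_1,\dots,z_m\in X'\setminus E$ in distinct smooth fibres. The $i$-th \emph{constraint} on a section is that it meet the set of divisors containing $z_i$. Define $\II(A)$ to be the Gromov--Witten invariant counting sections of class $A$ which satisfy all the constraints. Put $\II(A)=0$ if $m<0$. For $A\in H_2(X)$ this is Smith's invariant.

On a family of sections each constraint has the same cohomology class, namely the restriction of $c_1(\OO(\Delta))$ to a point of $X'$. We call it the \emph{constraint class} $x$.

Besides Gromov compactness and the usual transversality theorems for sections, we use the following general properties; see \cite[\S7.2 and Chapter 8]{MS} and \cite{LT}.
\begin{itemize}
\item The invariant is independent of $J$, of the $z_i$, and of deformations of the complex structures on the fibres.
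\item If no stable section with bubbles satisfies all the constraints, the invariant is the Euler number of the Fredholm equation for smooth sections. It is a sum of local contributions, and a regular solution contributes its sign.
\item Call a closed manifold $M$ of holomorphic sections \emph{clean} if its tangent spaces are the kernels of the linearised operators. Then $M$ is open among holomorphic sections, the cokernels form a bundle $\mathrm{Cok}$, and $M$ contributes $\int_Me(\mathrm{Cok})\,x^m$.
\end{itemize}
Orientations are the usual ones. They are multiplicative in exact sequences of operators, and are the complex orientations for complex-linear operators.

\begin{Prop}\label{blowup}
Let $\alpha\in H_2(X)$, with $m=m(\alpha)\ge0$ and $r=\alpha\cdot W$.
\begin{itemize}
\item[(a)] If $0\le r<N$, there is a non-empty open set of $J$ on $X_r$ with no holomorphic section of class $\alpha-jF$ for any $j\ge1$. For generic such $J$, the sections of class $\alpha$ form a closed oriented $2m$-manifold $M$, and $\II(\alpha)=\int_Mx^m$. This vanishes if $m>r$.
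\item[(b)] For every $r$ we have $\II(\alpha+E)=\II(\alpha)$.
\end{itemize}
\end{Prop}

\begin{proof}
In any $X_k$, the divisors containing the point of $E_i$ form a hypersurface. Near $E_i$ a divisor is the zero set of a monic polynomial, in a fibre coordinate centred on $E_i$, and the hypersurface is cut out by the constant term. So these $N$ hypersurfaces cross normally, with intersection $X_{k-N}+E$. The $i$-th has intersection number $A\cdot E_i$ with a section of class $A$. If $J$ is linear along all of them, positivity gives:
\begin{quote}
$(*)$\quad a holomorphic section with $A\cdot E_i<0$ for all $i$ lies in $X_{k-N}+E$.
\end{quote}

(a) We have $(\alpha-jF)\cdot E_i=-j$ and $X_{r-N}=\emptyset$. So $(*)$ provides one $J$ with the stated property. The property is open by Gromov compactness: the classes $\alpha-jF$ have area bounded above, and by Lemma \ref{bubbles} the section component of a limit has another such class. The same lemma makes $M$ compact. Finally, $x$ is pulled back from $\mathrm{Sym}^rC_t$, so $x^{r+1}=0$.

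(b) Choose a generic $J$ on $X_r$ such that, for each $j\ge1$, no section of class $\alpha-jF$ satisfies $m-j$ or more of the constraints. For $r<N$ use (a), or the emptiness of $X_r$. For $r\ge N>g$ these sections have index at most $m-2j$, so any generic $J$ will do. By Lemma \ref{bubbles}, $\II(\alpha)$ is then a signed count of smooth sections.

Extend $J$ from $X_r+E$ to $X_{r+N}$, linearly along the $N$ hypersurfaces. By $(*)$, every holomorphic section of class $\alpha+E-jF$ with $j\ge0$ lies in $X_r+E$. Also $m(\alpha+E)=m$. So the two constrained moduli spaces coincide, and contain no bubbles. Along each solution the normal bundle of $X_r+E$ is $\OO(-1)^{\oplus N}$, which has no cohomology. Hence regularity and signs agree too.
\end{proof}

\section{Serre duality for sections}

We now prove Theorem \ref{main}. In part (i) we have $\chi>1$, and in part (ii) we have $\chi=1$. Put $\beta=\kappa-\alpha$, $c=\kappa\cdot W$ and $m=m(\alpha)=m(\beta)$. We may assume $m\ge0$. Both formulae are symmetric in $\alpha$ and $\beta$, so we may also assume that $d=\beta\cdot W$ is at most $c/2$. Set
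\[
A=\alpha+E=\kappa'-\beta,\qquad r=A\cdot F=2g-2-d,\qquad n=g-1-d,
\]
and write $Y=X_r$ and $P=P_r$. By Proposition \ref{blowup}(b), $\II(\alpha)=\II(A)$. Note that $n\ge N/2>1$.

Suppose $d\ge0$. Then $\alpha\cdot W$ and $\beta\cdot W$ both lie in $[0,c]$. In part (i), both invariants vanish by Proposition \ref{blowup}(a) unless $m\le c$. In part (ii), the intersection form is Lorentzian, so
\[
8m=(2\alpha-\kappa)^2-\kappa^2\le c^2/N+|\kappa^2| .
\]
In either case we may assume $m\le c+|\kappa^2|$. Now \eqref{high} gives
\begin{equation}\label{numbers}
2d\le g,\qquad d<N,\qquad n>2m+\chi\qquad\text{whenever }d\ge0 .
\end{equation}
If $d<0$, the spaces $T$ and $M$ below are empty and $\II(\beta)=0$.

\subsection{The Abel--Jacobi map}

\begin{Lem}\label{gonality}
The complex structures on the fibres can be chosen so that $h^0(D')=1$ for every effective Cartier divisor $D'$ of degree $d$ on every fibre.
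\end{Lem}

\begin{proof}
If $h^0(D')>1$, the normalisation of the fibre has a non-constant map to $\pp^1$ of degree at most $d$. A cover of $\pp^1$ is determined up to finitely many choices by its branch points. So smooth curves with such a map depend on at most $(2g-2+2d)-3$ parameters. One-nodal curves obey the same bound: lowering the genus removes two branch points, and the node adds two parameters.

The closure of these loci in $\overline{M}_g$ therefore has complex codimension at least $g-2d+2\ge2$. Move each critical disc off it by a small translation in a Kuranishi chart, and then put the rest of the sphere in general position.
\end{proof}

Let $T\subset P$ be the closed set of line bundles with $h^1>0$. By Serre duality and Lemma \ref{gonality}, $D'\mapsto K_{C_t}-D'$ is a bijection $X_d^\circ\to T$, and $h^1=1$ along $T$. Away from $T$, the map $u$ is a $\pp^{n-1}$-bundle.

\begin{Lem}\label{model}
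The set $T$ is a submanifold, identified with $X_d^\circ$, of complex codimension $n+1$. Near each of its points $P$ has a chart $(t,\zeta,y)$ with $T=\{y=0\}$, over which
\[
Y=\{(t,\zeta,y,[v])\ :\ [v]\in\pp^n,\ \ y_0v_0+\dots+y_nv_n=0\}.
\]
If $\NN$ is the normal bundle of $T$, then $Z=u^{-1}(T)$ is the bundle of lines $\ell\subset\NN^*$, and the normal bundle of $Z$ in $Y$ is the annihilator $\ell^\perp\subset\NN$. At $D'$ we have $\NN^*=H^0(K_{C_t}-D')\subset H^0(K_{C_t})$, and the point $D\in Z$ is the line of forms with divisor $D+D'$.
\end{Lem}

\begin{proof}
We use the determinantal description of linear series \cite[IV.3--4]{ACGH}, which applies equally to families of integral nodal curves. Near a line bundle $L$ there is a holomorphic $h^1(L)\times h^0(L)$ matrix, vanishing at $L$, whose kernel and cokernel compute cohomology. The space of divisors is its projectivised kernel. Its vertical derivative at $L$ is dual to the product
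\[
H^0(L)\otimes H^0(K-L)\longrightarrow H^0(K).
\]

For $L=K-D'$ the matrix is a row $(y_0,\dots,y_n)$. The product is multiplication by the section defining $D'$, so it is injective. Thus the $dy_i$ are independent on the fibre and span $H^0(K-D')$, and the $y_i$ extend to a chart. The bijection $X_d^\circ\to T$ is fibrewise holomorphic, so it is a diffeomorphism. At $(t,\zeta,0,[v])$ the image of $du$ is the kernel of $\sum v_i\,dy_i$, which gives the remaining claims.
\end{proof}

\subsection{Adapted complex structures}

For a section $w$ of $T$, write $\NN_w=w^*\NN$.

\begin{Prop}\label{choice}
There is a structure $J_P$ on $P$, linear along $T$, whose holomorphic sections of class $A$ modulo $F$ are as follows.
\begin{itemize}
\item[(a)] Those contained in $T$ are regular sections of $X_d$ of class $\beta$. They form a closed oriented $2m$-manifold $M$, and $\II(\beta)=\int_Mx^m$.
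\item[(b)] For each $w\in M$ we have $H^0(\NN_w)=0$ and $H^0(\NN_w^*(-3))=0$. The spaces $\Ob_w=H^1(\NN_w)$ form a complex bundle of rank $b=m+\chi-1$ on $M$.
\item[(c)] If $\chi>1$ there are no others. If $\chi=1$ the others are regular and disjoint from $T$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) The sections in question have class $\beta+jF$ in $X_d$, for some $j\in\zz$. Choose a generic structure on $X_d$ as in Proposition \ref{blowup}(a), which excludes $j<0$. For $j>0$ the index $m-jn$ is negative, by \eqref{numbers}. Extend this structure to $P$, linearly along $T$.

(b) By Lemma \ref{index}, $\NN_w$ has index $(1-\chi)-m=-b$. Hence $\NN_w^*(-3)$ has index $b-n-1$. Without changing $M$, we can add to $B$ in \eqref{linear} any endomorphism $\gamma$ of $\NN$ supported away from the critical discs.

Let $\eta\neq0$ be a holomorphic section of either bundle, and take a non-zero element of the cokernel. By unique continuation, both are non-zero at some point outside the discs. A suitable $\gamma$ concentrated there sends $\eta$ to something which pairs non-trivially with the cokernel element. So the Sard--Smale theorem applies. For generic $\gamma$ the pairs $(w,[\eta])$ form manifolds, of real dimensions $2(m-b-1)=-2\chi$ and $2(m+b-n-2)$ in the two cases. Both numbers are negative, the second by \eqref{numbers}.

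(c) Perturb $J_P$ by terms vanishing to infinite order along $T$. This preserves linearity, (a) and (b). A holomorphic section not contained in $T$ meets it in isolated points, so it passes through the region where the perturbation is arbitrary. Generically, therefore, these sections are regular, of index $1-\chi$, and their evaluation map is transverse to $T$. The claim follows, since $T$ has real codimension greater than two.
\end{proof}

\begin{Lem}\label{lift}
There is a $J\in\JJ$ on $Y$ for which $u$ is holomorphic. It preserves $Z$, and over $w\in M$ it is the complex structure of $\pp(\NN_w^*)$. Over a holomorphic section disjoint from $T$ it is the complex structure of a holomorphic projective bundle.
\end{Lem}

\begin{proof}
In the charts of Lemma \ref{model}, supplement \eqref{linear} by $\dt v=-B^{\mathsf T}v$. This preserves the equation $\sum y_iv_i=0$, and along $T$ it is the dual of the operator on $\NN$. Away from $T$, use local trivialisations of the projective bundle. Over the critical discs, use the integrable structure. Patch these lifts with a partition of unity on $P$.
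\end{proof}

\subsection{Proof of the duality}

Let $\pi:\widetilde M\to M$ be the bundle of hyperplanes in $\Ob$. Write $H\subset\pi^*\Ob$ for the tautological hyperplane, and put $h=c_1(\pi^*\Ob/H)$. We also write $x$ for the pull-back of the constraint class of $M$.

\begin{Prop}\label{hyper}
No holomorphic section of $Y$ lying over a point of $M$ has class $A-jF$ with $j\ge1$. Those of class $A$ form a clean family $\widetilde M$, with cokernel bundle $H$ and constraint class $h-x$.
\end{Prop}

\begin{proof}
A holomorphic section $s$ over $w\in M$ is a holomorphic line subbundle $\ell\subset\NN_w^*$. By Lemma \ref{model}, $\ell$ consists of fibrewise canonical forms with divisor $s(t)+w(t)$. So, on $X'$,
\begin{equation}\label{sum}
\OO(\Delta_s)\otimes\OO(\Delta_w)\cong K_f\otimes f^*\ell^{\,*}.
\end{equation}
Thus $s$ has class $A-jF$ exactly when $\deg\ell=2+j$.

Since $H^0(\NN_w^*(-3))=0$, the case $j\ge1$ is impossible. For the same reason, a non-zero map $\OO(2)\to\NN_w^*$ vanishes nowhere. The sections of class $A$ are therefore the lines in
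\[
H^0(\NN_w^*(-2))=\Ob_w^*,
\]
that is, the hyperplanes in $\Ob_w$. The hyperplane given by $\ell$ is the kernel of the map on $H^1$ in the sequence
\[
0\longrightarrow\ell^\perp\longrightarrow\NN_w\longrightarrow\OO(-2)\longrightarrow0 .
\]
Hence $H^0(\ell^\perp)=0$ and $H^1(\ell^\perp)=H$.

The linearised operator at $s$ preserves the vertical tangent bundle of $Z$ and its subbundle $\ker du$. The three successive quotients are
\[
\mathrm{Hom}(\ell,\NN_w^*/\ell),\qquad w^*T^{\mathrm{vert}}X_d,\qquad\ell^\perp .
\]
On the first the operator is complex-linear. It is onto, because this bundle is a quotient of $\NN_w^*(-2)$ and $H^1(\NN_w^*(-2))=H^0(\NN_w)^*=0$. On the second it is onto because $w$ is regular. On the third, $du$ identifies it with the complex-linear operator of $\ell^\perp\subset\NN_w$, which has kernel $0$ and cokernel $H$. So $\widetilde M$ is clean with cokernel bundle $H$. Its orientation comes from $M$ and the complex orientation of the fibres.

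Finally, \eqref{sum} holds over $X'\times\widetilde M$, where $\ell^*=K_{\sss^2}\boxtimes(\pi^*\Ob/H)$. Restricting to a point of $X'$ shows that the two constraint classes add up to $h$.
\end{proof}

We claim that the contribution of $\widetilde M$ to $\II(A)$ is
\begin{equation}\label{key}
\int_{\widetilde M}e(H)\,(h-x)^m=(-1)^\chi\,\II(\beta)+\int_Me(\Ob).
\end{equation}
If $b=0$, then $m=0$, $\chi=1$ and $\widetilde M$ is empty, and both sides vanish. Otherwise, expand $(h-x)^m$.

On each fibre $\pp^{b-1}$ we have $c(H)=(1+h)^{-1}$, so $e(H)$ integrates to $(-1)^{b-1}$. The term $(-x)^m$ therefore gives
\[
(-1)^{b-1+m}\int_Mx^m=(-1)^\chi\,\II(\beta).
\]
Every other term is divisible by $h$, and $h\cdot e(H)=\pi^*e(\Ob)$. The class $e(\Ob)$ has degree $2b\ge\dim M$, so its product with $x$ vanishes. Only the term $h^m$ can survive, and only when $b=m$. It then gives $\int_Me(\Ob)$. This proves \eqref{key}.

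\begin{proof}[Proof of Theorem \ref{main}(i)]
The section component of a stable section of class $A$ projects to a holomorphic section of $P$. This lies in $M$, by Proposition \ref{choice}. By Proposition \ref{hyper} and Lemma \ref{bubbles} there are no bubbles, so $\widetilde M$ is the whole moduli space. Since $\chi>1$ we have $b>m$, and the last term of \eqref{key} is zero.
\end{proof}

\subsection{Crossing the wall}

Now let $b_+=1$ and $b_1=0$. By Proposition \ref{choice}(b), $M$ is also clean as a family of sections of $P$, with cokernel bundle $\Ob$. So the last term of \eqref{key} is its contribution to the count of sections of $P$. We first evaluate that count.

\begin{Lem}\label{picard}
There are finitely many holomorphic sections $p$ of $P$ of class $A$ modulo $F$ which do not lie in $M$, and
\[
\int_Me(\Ob)+\sum_p\mathrm{sign}(p)=\pm1 .
\]
\end{Lem}

\begin{proof}
Take a line bundle on $X'$ with first Chern class $A$. Over the critical discs it is topologically $\OO(rE_1)$. Extend a connection inducing this holomorphic structure to all of $X'$, and restrict it to the fibres. This gives a section $p_0$ of $P$ in the required class, holomorphic over the discs.

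Any other section in the class differs from $p_0$ by a topologically trivial line bundle on $X'$. A trivialisation of that bundle lifts the difference to a section $\xi$ of $\VV$, whose fibre $H^1(C_t,\OO)$ is the universal cover of $\mathrm{Pic}^0(C_t)$. The lift is unique, because the monodromy invariants in $H^1(C_t;\rr)$ form $H^1(X;\rr)=0$.

Over the regular values, $\VV_t\cong H^1(C_t;\rr)$ carries the flat Gauss--Manin connection $\nabla$. Put $\mathsf D\xi=(\nabla\xi)^{0,1}$. Over the critical discs the lattice vectors are holomorphic, so there $\mathsf D=\bar\partial$. Thus $\mathsf D$ is a real-linear Cauchy--Riemann operator on all of $\sss^2$, of index $1-\chi=0$. The equation for $p_0+\xi$ to be holomorphic is
\[
\mathsf D\xi=\nu(t,\xi),
\]
where $\nu$ vanishes over the discs and is periodic in $\xi$, hence bounded.

It suffices to show that $\mathsf D$ is injective. For then it is invertible, and $\xi\mapsto\mathsf D^{-1}\nu(\xi)$ is a compact map on $W^{1,4}$ with bounded image. Its fixed set is compact and has Leray--Schauder degree one, so our count is $\pm1$. As $M$ is open in the fixed set and the other points are isolated, there are finitely many of them.

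Injectivity follows from the usual positivity argument of Hodge theory. Suppose $\mathsf D\xi=0$, and let $Q$ be the intersection form on $H^1(C_t;\rr)$. With $t=t_1+it_2$,
\[
d\,Q(\xi,\nabla\xi)=2\,Q(\nabla_1\xi,\,i\nabla_1\xi)\,dt_1\wedge dt_2 .
\]
By Riemann's bilinear relations the right side is a definite form in $\nabla\xi$. We apply Stokes' theorem outside small circles $t=\rho e^{i\theta}$ around the critical values.

Near a critical value, $\VV$ has a holomorphic frame in which the lattice is $\zz^g+\tau\zz^g$, with
\[
\tau=\frac{\log t}{2\pi i}\,e_1e_1^{\mathsf T}+\tau_0(t).
\]
Here $\tau_0$ is holomorphic at $0$, and $\mathrm{Im}\,\tau_0(0)$ is positive definite on $e_1^\perp$ \cite[Chapter III]{F}. So $(\mathrm{Im}\,\tau)^{-1}$ is bounded, and its first row tends to $0$ with $\rho$. The flat real coordinates of $\xi=\xi'+\tau\xi''$ are
\[
\xi''=(\mathrm{Im}\,\tau)^{-1}\mathrm{Im}\,\xi,\qquad\xi'=\mathrm{Re}\,\xi-(\mathrm{Re}\,\tau)\,\xi'' .
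\]
These are bounded for $0\le\theta\le2\pi$, and $\xi''_1\to0$. Moreover $\partial_\theta\xi''=O(\rho)$ and $\partial_\theta\xi'=-\xi''_1e_1/2\pi+O(\rho)$. Hence the boundary terms tend to $0$, and $\nabla\xi=0$. So $\xi$ is monodromy invariant, and vanishes.
\end{proof}

\begin{Lem}\label{linearsystem}
For a suitable lift $J$ and generic points $z_i$, exactly one stable section of class $A$ over each such $p$ satisfies the constraints. It is smooth and regular, with the same sign as $p$.
\end{Lem}

\begin{proof}
Represent $p$ by a line bundle $L$ on $X'$ with $c_1(L)=A$. Over $p$ we have $Y=\pp(V)$, where $V_t=H^0(C_t,L)$ has rank $n\ge2$. By Lemma \ref{lift}, $J$ comes from a holomorphic structure on $V$. Sections of class $A-jF$ are line subbundles of degree $j$. Applying Lemma \ref{index} to a smooth trivial subbundle shows that $V$ has index $m+1$.

The finitely many $p$ pass through disjoint open subsets of $P\setminus T$. By changing the lift over these sets we can perturb the holomorphic structure of each $V$. Argue as in Proposition \ref{choice}(b), with $M$ a point. Generically, every twist of $V$ or $V^*$ of non-positive index has no sections. By Serre duality on $\sss^2$,
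\[
H^1(V)=0,\qquad h^0(V(-j))=\max(0,\,m+1-jn).
\]

A non-zero section of $V(-j)$ is a section of $L(-jF)$ which is non-zero on a dense open subset of $X'$. So generic constraints impose independent linear conditions on these spaces. For $j\ge1$ we have $m+1-jn\le m-j$. Hence no holomorphic section of class $A-jF$ satisfies $m-j$ or more constraints, and Lemma \ref{bubbles} excludes bubbles.

The $m$ constraints cut $H^0(V)=\cc^{m+1}$ transversely in a line $[v]$. If $v$ had $j\ge1$ zeros, it would span a subbundle of degree $j$ satisfying at least $m-j$ constraints. So $v$ has no zeros, and gives the unique solution. Its constrained linearised operator is an extension of that of $p$ by an invertible complex-linear operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Adding the contributions in \eqref{key} and Lemma \ref{linearsystem}, and using Lemma \ref{picard}, we get
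\[
\II(\alpha)=-\II(\beta)+\int_Me(\Ob)+\sum_p\mathrm{sign}(p)=-\II(\beta)\pm1 .
\]
For the last assertion, suppose $m>0$ and $\beta\cdot W\le0$. Then $X_d$ is either empty or has a single section, of class $0$. Since $m>0$ we have $\beta\ne0$, and so $\II(\beta)=0$.
\end{proof}

\section{Applications}

Usher \cite{U1} proves that $\II=Gr$ for pencils of sufficiently high degree, and deduces Taubes' duality for $b_+>1+b_1$ from Smith's theorem. Theorem \ref{main}(i) supplies that input.

The counterexample does not affect the applications in \cite[\S7.1]{S}. Those concerning the projective plane and del Pezzo surfaces have $\kappa\cdot[\omega]<0<\alpha\cdot[\omega]$. The one concerning symplectic forms in the canonical class takes $\alpha=j\kappa-[\omega]$, with $j$ large and $\kappa\cdot[\omega]>0$. In each case $\alpha\cdot[\omega]>\kappa\cdot[\omega]$, so Theorem \ref{main}(ii) gives the non-vanishing that is needed.

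\end{document}
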